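# Contracted rotations in any dimension: the size of the exceptional set and a uniform bound on limit sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaivão and Pires proved that $x\mapsto Ax+b \pmod{\mathbb Z^d}$ is asymptotically periodic for almost every $b$ when $A$ is invertible and $\|A\|_\infty<1$. We prove that, for every $A$ of spectral radius less than one, the exceptional set of $b$ has upper box dimension at most $d-1$. The hypothesis is necessary, and the bound is attained by every such matrix that is nonnegative and not nilpotent. For almost every $A$ of spectral radius less than one, we also bound the number of $\omega$-limit sets uniformly over **all** $b$.

## 1. Known and new results

Let $Q=[0,1)^d$ and let $A$ be a real $d\times d$ matrix with spectral radius $r(A)$. Define $f=f_{A,b}:Q\to Q$ by $f(x)=Ax+b \pmod{\mathbb Z^d}$. Let $\omega(x)$ be the set of subsequential limits in $\mathbb R^d$ of the orbit of $x$. The map $f$ is *asymptotically periodic* if $\bigcup_x\omega(x)$ is a finite union of periodic orbits. The exceptional set is
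$$\mathcal E_A=\{b\in Q: f_{A,b}\text{ is not asymptotically periodic}\}.$$

**Known results.** For $d=1$ and $0<A<1$, Bugeaud and Conze [BC] showed that $\mathcal E_A$ is Lebesgue null, and they raised the problem in higher dimensions. Laurent and Nogueira [LN] showed that it has Hausdorff dimension zero, and Gaivão [G] extended this to piecewise affine interval contractions of constant slope. Janson and Öberg [JÖ] showed that $\mathcal E_A$ has finite Hausdorff measure for the gauge $|\log t|^{-2}$. For injective piecewise contractions of an interval, [NP] bounds the number of periodic orbits and [CCG] decomposes the attractor into finitely many pieces.

For $d\ge2$, the best result I know is that of Gaivão and Pires [GP2], based on [GP1]: *if $A$ is invertible and $\|A\|_\infty<1$, then $\mathcal E_A$ is Lebesgue null.* They note that $\dim_H\mathcal E_A=d-1$ when $A$ is diagonal with diagonal entries in $(0,1)$. Genericity theorems for other families are in [BD, JL]. I know of no earlier dimension bound for general $A$, and of no bound on the number of limit sets that is uniform in $b$.

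**New results.**

**Theorem A.** *Let $A$ be any real $d\times d$ matrix.*

1. *If $r(A)<1$, there is a compact set $K\subset\mathbb R$ of upper box dimension zero such that $f_{A,b}$ is asymptotically periodic whenever $b\in Q$ and no coordinate of $(I-A)^{-1}b$ lies in $K$. Hence $\mathcal E_A$ is nowhere dense and has upper box dimension at most $d-1$.*
2. *If $r(A)\ge1$, then $\mathcal E_A=Q$.*
3. *If $A$ has nonnegative entries and $0<r(A)<1$, then $f_{A,b}$ has an uncountable $\omega$-limit set for all $b$ in a nonempty relatively open subset of an affine hyperplane. Hence the Hausdorff and box dimensions of $\mathcal E_A$ equal $d-1$.*

If $r(A)=0$, then $f^d(Q)$ is finite and $\mathcal E_A$ is empty. So Theorem A determines the dimension of $\mathcal E_A$ for every nonnegative matrix.

**Theorem B.** *For Lebesgue almost every $A$ with $r(A)<1$ there is $C=C(A)$ such that:*

1. *For **every** $b$, the map $f_{A,b}$ has at most $C$ distinct $\omega$-limit sets. In particular it has at most $C$ periodic orbits.*
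2. *For every $b\in Q$ and $n\ge1$, the limit subshift $X_{A,b}$ defined in §2 has at most $Cn$ words of length $n$.*
3. *For small $\delta>0$, the $\delta$-neighbourhood of $\mathcal E_A$ has volume at most $\delta\exp\big(C(\log\log\frac1\delta)^2\big)$.*

Parts 1 and 2 fail for some matrices. Take $A=\lambda I_2$ with $0<\lambda<1$, and $b=(\beta,\beta)$. By [BC], for each $q$ one can choose $\beta$ so that $f_{\lambda,\beta}$ has an orbit of period $q$. Then $f_{A,b}$ has at least $q$ periodic orbits, and $X_{A,b}$ has at least $q^2$ words of length $q$.

## 2. Coding and the proof of Theorem A(1)

We use the maximum norm and its operator norm. The letter $C$ denotes constants that may change from line to line. In this section $r(A)<1$ and $b\in Q$.

An orbit satisfies $x_t=Ax_{t-1}+b-p_t$ with *digits* $p_t\in\mathbb Z^d$, $|p_t|\le\|A\|+2$. Its *itinerary* is $p_1p_2\cdots$. With $c=(I-A)^{-1}b$,
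$$x_n=c+A^n(x_0-c)-\sum_{i=0}^{n-1}A^ip_{n-i}.\tag{1}$$

Let $L_n(A,b)$ be the set of words $p_1\cdots p_n$ that occur, and let $L_n(A)=\bigcup_{b\in Q}L_n(A,b)$. Note that $\#L_n(A)$ is nondecreasing in $n$. Let $X_{A,b}$ be the set of two-sided sequences all of whose words lie in $\bigcup_nL_n(A,b)$. Define $X_A\supset X_{A,b}$ in the same way from $\bigcup_nL_n(A)$. These are *subshifts*, that is, compact shift-invariant sets. Put
$$\pi_A(p)=\sum_{i\ge0}A^ip_{-i},\qquad \xi_t(p)=c-\sum_{i\ge0}A^ip_{t-i}.$$
Then $\xi_t(p)=A\xi_{t-1}(p)+b-p_t$.

Take points $x^{(l)}\in Q$ and times $n_l\to\infty$. Along a subsequence, the itineraries of $x^{(l)}$ shifted by $n_l$ converge to some $p\in X_{A,b}$. By (1),
$$f^{n_l}(x^{(l)})\to\xi_0(p)\tag{2}$$
along that subsequence. Every $p\in X_{A,b}$ is such a limit, so $\xi_t(p)\in\overline Q$ for all $t$. Also $\omega(x)=\xi_0(\Omega(x))$, where $\Omega(x)\subset X_{A,b}$ is the subshift of limits of shifts of the itinerary of $x$.

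The next lemma adapts the multiplicity argument of Buzzi [Bu]; see also [KR]. It counts itineraries for all $b$ at once.

**Lemma 1.** *If $r(A)<1$, then $\#L_n(A)=e^{o(n)}$.*

*Proof.* Write $z=(x_0,b)\in Q^2$. Then $x_k=\Phi_kz-s(p_1\cdots p_k)$, where
$$\Phi_kz=A^kx_0+\sum_{i<k}A^ib,\qquad s(p_1\cdots p_k)=\sum_{i<k}A^ip_{k-i}.$$
The number $M=\sup_{k\ge0}\|\Phi_k\|\ge1$ is finite.

Fix $m$. A word $w\in L_m(A)$ begins the itinerary of $z$ exactly when
$$0\le(\Phi_kz)_j-s(w_1\cdots w_k)_j<1\qquad(1\le k\le m,\ 1\le j\le d).$$
So the first $m$ digits are determined by comparing the $dm$ numbers $(\Phi_kz)_j$ with a finite set $S\subset\mathbb R$. Choose $\varepsilon>0$ with $M\varepsilon$ less than the smallest gap in $S$.

On a set of diameter at most $\varepsilon$, for each $(k,j)$ there is at most one $s\in S$ for which the sign of $(\Phi_kz)_j-s$ is not constant. Any $N$ affine functions on $\mathbb R^{2d}$ have at most $(2N+1)^{2d}$ sign patterns in $\{-,0,+\}^N$. Hence such a set has at most $N_m=(2dm+1)^{2d}$ itineraries of length $m$.

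Cover $Q^2$ by $C_m$ sets of diameter at most $\varepsilon/M$. Among the $z$ in one of these sets, those with a given itinerary of length $lm$ yield pairs $(x_{lm},b)$ forming a set of diameter at most $\varepsilon$. By induction, $\#L_{lm}(A)\le C_mN_m^l$. Thus $\limsup_n\frac1n\log\#L_n(A)\le\frac1m\log N_m$, which tends to $0$ as $m\to\infty$. ∎

**Proof of Theorem A(1).** The scheme, which combines few itineraries with avoidance of the discontinuities, follows [CGMU, G, GP1]. Let $K$ be the closure of
$$\{\pi_A(p)_j:\ b\in Q,\ p\in X_{A,b},\ 1\le j\le d\}+\{0,1\}.$$
Let $W_n\subset L_n(A)$ be the set of words of length $n$ that occur in some $X_{A,b}$. For fixed $\lambda\in(r(A),1)$,
$$K\text{ is covered by }2d\,\#W_n\text{ closed intervals of length }C\lambda^n.\tag{3}$$
By Lemma 1, $K$ has upper box dimension zero.

Suppose no coordinate of $c$ lies in $K$. Then $\xi_0(X_{A,b})$ misses $\partial Q$. By (2), there are $n_0$ and $\gamma>0$ such that the forward invariant set $f^{n_0}(Q)$ is at distance at least $\gamma$ from $\partial Q$.

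If $x,x'\in f^{n_0}(Q)$ and $|x-x'|<\gamma/M$, induction gives $f^k(x')=f^k(x)+A^k(x'-x)$ for all $k$. So $x$ and $x'$ have the same itinerary. The points of $f^{n_0}(Q)$ therefore have finitely many itineraries. The shift maps this finite set into itself, so each itinerary is eventually periodic.

By (1), every orbit converges to one of finitely many cycles $\{\xi_t(p)\}$ with $p\in X_{A,b}$ periodic. These cycles lie in the open cube, so they are periodic orbits of $f$.

Finally, $(I-A)^{-1}\mathcal E_A$ is a bounded subset of $\bigcup_j\{c:c_j\in K\}$. This gives the dimension bound, which implies nowhere density. ∎

## 3. Sharpness

**Proof of Theorem A(2).** Let $r(A)\ge1$. Then $V=\{v:A^kv\to0\}$ is a proper subspace. Suppose that $F=\bigcup_x\omega(x)$ is finite.

Any orbit can be written $x_t=z_t+v_t$ with $z_t\in F$ and $v_t\to0$. The vector
$$v_{t+1}-Av_t=Az_t+b-p_{t+1}-z_{t+1}$$
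takes finitely many values and tends to $0$, so it is eventually $0$. Hence $v_n\in V$ for some $n$.

Thus $A^nx_0\in V+y$, where $y$ belongs to a countable set independent of $x_0$. Two initial points with the same pair $(n,y)$ differ by an element of $V$. So countably many translates of $V$ cover $Q$, which is impossible. ∎

**Proof of Theorem A(3).** We extend the Sturmian construction of the one-dimensional theory [BC, LN].

First let $A$ be irreducible, with $\rho=r(A)\in(0,1)$. By Perron–Frobenius theory, $Av=\rho v$ for some positive vector $v$. Relabel and normalise so that $v_1=\max_iv_i=1$. Let $h$ be the period of $A$ and put $a_k=(A^k)_{11}$. Then $a_k=0$ unless $h\mid k$, and $a_{hk}\rho^{-hk}$ has a positive limit.

Put $w_{-1}=0$. For $k\ge0$, let $w_k=Aw_{k-1}+\sigma_ke_1$, where $\sigma_k=1$ if $(Aw_{k-1})_1=0$ and $\sigma_k=0$ otherwise. By induction,
$$0\le w_k\le v,\qquad (w_k)_1>0,\qquad (w_k)_i\le\rho\quad(i\ne1).$$
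The sum $(Aw_{k-1})_1=\sum_{0\le l<k}a_{k-l}\sigma_l$ involves only $l\equiv k\pmod h$. So $\sigma_k$ and $(w_k)_1$ depend only on $\lfloor k/h\rfloor$. Since $\sigma_0=1$ and $a_{hk}>0$ for large $k$, only finitely many $\sigma_k$ are nonzero.

It follows that $|w_k|=O(\rho^k)$. The numbers $\alpha_k=(w_{hk})_1$ satisfy $\alpha_0=1$ and $0<\alpha_k\le1$, and $\alpha_k\rho^{-hk}$ has a positive limit. Choose $N\ge1$ so large that:

- $\alpha_k$ is strictly decreasing for $k\ge N$;
- $\alpha_N\le\alpha_l$ for all $l\le N$;
- $\rho':=\rho+\sum_{k\ge N}|w_k|<1$.

Fix an irrational $\theta\in(0,1/N)$. For $n,t\in\mathbb Z$ define
$$s_n=\lfloor n\theta\rfloor-\lfloor(n-1)\theta\rfloor,\qquad y_t=\sum_{n:\,hn\le t}s_nw_{t-hn}.$$
Then $y_t-Ay_{t-1}\in\mathbb Ze_1$. The ones in $(s_n)$ are at least $N$ apart, so $0\le(y_t)_i\le\rho'$ for $i\ne1$.

Put $\beta_k=\alpha_{k-1}-\alpha_k$ and $n=\lfloor t/h\rfloor$. Summation by parts gives
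$$(y_t)_1=\sum_{k\ge0}\alpha_ks_{n-k}=\sum_{k\ge1}\beta_k\big(\lfloor n\theta\rfloor-\lfloor(n-k)\theta\rfloor\big)=c_1-H(\{n\theta\}),$$
where
$$c_1=\sum_{k\ge1}\beta_k(\lfloor k\theta\rfloor+1),\qquad H(\tau)=\sum_{k\ge1:\ \{k\theta\}\le\tau}\beta_k\quad(0\le\tau<1).$$
The terms of $H(\tau)$ with $k\le N$ sum to $1-\alpha_l$, where $l=\min(N,\lfloor\tau/\theta\rfloor)$. The other terms have sum in $[0,\alpha_N)$. Hence $0\le H<1$. Moreover, $H$ is right-continuous, and it is strictly increasing on $[0,\theta)$.

Choose any $c_2,\dots,c_d\in(\rho',1)$ and put $b=(I-A)c$. Then $x_t=c-y_t$ lies in $Q$ and is an orbit of $f_{A,b}$. Letting $\{n\theta\}$ decrease to $\tau$ shows that every $H(\tau)$ is the first coordinate of a point of $\omega(x_0)$. So $\omega(x_0)$ is uncountable. These $b$ fill an open piece of a hyperplane.

In general, permute coordinates so that $A$ is block lower triangular with three diagonal blocks $A_{11},A_{22},A_{33}$, where $A_{22}$ is irreducible with positive spectral radius. The outer blocks may be empty. Let $u$ range over the open unit cube of the first block, and let $\beta$ range over the hyperplane piece constructed for $A_{22}$. Put
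$$b=\big((I-A_{11})u,\ \beta-A_{21}u,\ b_3\big),$$
with $b_3$ arbitrary. An orbit whose first block is $u$ keeps that block fixed, and its second block evolves by $f_{A_{22},\beta}$. These $b$ again fill an open piece of a hyperplane. Reducing them modulo $\mathbb Z^d$ gives $\dim_H\mathcal E_A\ge d-1$. ∎

## 4. Separation for typical matrices

Let
$$Z_A=\{\pi_A(p)-\pi_A(p'):\ p,p'\in X_A,\ p_0\ne p_0'\}.$$
This set is compact and symmetric. By Lemma 1 it has upper box dimension zero. The next proposition says that, for typical $A$, every single coordinate detects a difference in the remote past. This is what fails for product maps.

**Proposition 2.** *For almost every $A$ with $\rho=r(A)<1$, we have $\rho>0$ and $\|A^k\|=O(\rho^k)$. Moreover, there are $k_0\ge1$, constants $a,C>0$ and numbers $\eta_k\in(0,1]$ for $k\ge k_0$ such that:*

- **(S1)** *$|(A^k\zeta)_j|\ge\eta_k\rho^k$ for all $k\ge k_0$, $\zeta\in Z_A$ and $j$.*
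- **(S2)** *$\eta_k\ge ak^{-2}$, and $\sum_{k=k_0}^n\eta_k^{-1/8}\le Cn$ for all $n$.*

*In addition, one of the following holds:*

- **(S3a)** *$\eta_k\ge a$ for all $k\ge k_0$.*
- **(S3b)** *For all $\zeta\in Z_A$, $j$ and $q\ge1$, every residue class modulo $q$ contains some $k\in[0,Cq^3]$ with $(A^k\zeta)_j\ge a\rho^k$.*

*Proof.* **Step 1: generic matrices.** Call $A$ *generic* if $r(A)<1$ and its entries are algebraically independent over $\mathbb Q$. Almost every $A$ with $r(A)<1$ is generic. A generic matrix has the following properties, since each failure makes a nonzero integer polynomial in the entries vanish:

- its eigenvalues $\mu_i$ are nonzero;
- the products $\mu_i\mu_l$ with $i\le l$ are pairwise distinct;
- every nonzero integer vector is cyclic for $A$ and for $A^{\mathsf T}$.

So the eigenvalues are simple, and $\|A^k\|=O(\rho^k)$. The eigenvalues of modulus $\rho$ are either one real $\mu$ or one pair $\mu,\bar\mu$ with $\operatorname{Im}\mu>0$. Write the spectral projection of $\mu$ as $\Pi=vu^{\mathsf T}$. Cyclicity gives $v_j\ne0$ for all $j$, and $u^{\mathsf T}q\ne0$ for all $q\in\mathbb Z^d\setminus\{0\}$.

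Fix a generic $A_0$. Let $X^m$ be the set of two-sided sequences whose words of length $m$ lie in $L_m(A_0)$. These compact sets decrease to $X_{A_0}$. We claim:

> $(*)$ Given $\varepsilon>0$ and any sufficiently large $m$, the set $X^m$ has $O(e^{\varepsilon n})$ words of length $n$, and $X_A\subset X^m$ for all $A$ in some neighbourhood of $A_0$.

The first assertion follows from Lemma 1. For the second, only finitely many words $w$ of length $m$ can occur for $A$ near $A_0$. By the Tarski–Seidenberg theorem, each condition $w\in L_m(A)$ is a Boolean combination of sign conditions on finitely many nonzero integer polynomials in $A$. None of them vanishes at $A_0$. So $L_m(A)=L_m(A_0)$ near $A_0$.

**Step 2: for almost every $A$, $u^{\mathsf T}\zeta\ne0$ on $Z_A$.** This is a transversality argument of the kind used for Bernoulli convolutions. We need a standard fact.

> Let $\mathcal D\subset\mathbb C$ be finite and $0<\lambda<1$. There are $N,C\ge1$ such that, for all small $\delta$ and every power series $F$ with coefficients in $\mathcal D$ and $F(0)\ne0$, the set $\{|z|\le\lambda:|F(z)|\le\delta\}$ is covered by $N$ discs of radius $C\delta^{1/N}$.

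To see this, take $\lambda<\lambda'<\lambda''<1$. Jensen's formula bounds the number of zeros $z_i$ in $|z|\le\lambda'$ uniformly in $F$. The function $G=F/\prod(z-z_i)$ is uniformly bounded on $|z|\le\lambda''$ by the maximum principle. It has no zeros in $|z|\le\lambda'$, and $|G(0)|\ge|F(0)|$. Harnack's inequality then bounds $|G|$ below on $|z|\le\lambda$, which proves the fact.

Let $\mathcal N$ be the set of generic $A$ for which $u^{\mathsf T}\zeta=0$ for some $\zeta\in Z_A$. It is the projection of a Borel set of triples $(A,p,p')$, so it is Lebesgue measurable. By polar coordinates and the Lindelöf property, it suffices to show that for each generic $A_0$, the set of $t$ near $1$ with $tA_0\in\mathcal N$ is null.

Let $\mu,u$ belong to $A_0$, and fix $\lambda\in(r(A_0),1)$. For $t$ near $1$ we have $|t\mu|\le\lambda$ and
$$u^{\mathsf T}\big(\pi_{tA_0}(p)-\pi_{tA_0}(p')\big)=F(t\mu),\qquad F(z)=\sum_{i\ge0}u^{\mathsf T}(p_{-i}-p'_{-i})z^i.$$
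The coefficients lie in a fixed finite set containing $0$, and $F(0)\ne0$ when $p_0\ne p_0'$. Take $N$ from the fact. Then choose $\varepsilon$ with $e^{2\varepsilon}\lambda^{1/N}<1$, and restrict $t$ so that $(*)$ applies.

If $F(t\mu)=0$, the sum $F_n$ of the first $n$ terms satisfies $|F_n(t\mu)|\le C\lambda^n$. There are $O(e^{2\varepsilon n})$ possible polynomials $F_n$. So the bad $t$ lie in a set of measure $O(e^{2\varepsilon n}\lambda^{n/N})$, which tends to $0$. Thus $\mathcal N$ is null.

For generic $A\notin\mathcal N$, compactness shows that $|(\Pi\zeta)_j|$ is bounded below on $Z_A$. If $\mu$ is real, then $(A^k\zeta)_j=\mu^k(\Pi\zeta)_j+O(\rho_1^k)$ for some $\rho_1<\rho$. This gives (S1), (S2) and (S3a) with constant $\eta_k$.

**Step 3: angles in the non-real case.** Write $\mu=\rho e^{\pi i\phi}$ with $0<\phi<1$, and put $\theta_j(\zeta)=\frac12-\frac1\pi\arg(\Pi\zeta)_j\in\mathbb R/2\mathbb Z$. Uniformly on $Z_A$,
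$$(A^k\zeta)_j=2\rho^k|(\Pi\zeta)_j|\sin\big(\pi(\theta_j(\zeta)-k\phi)\big)+O(\rho_1^k),\qquad\rho_1<\rho.\tag{4}$$
Let $\langle s\rangle=\operatorname{dist}(s,\mathbb Z)$ and $\Delta_k=\min_{j,\zeta}\langle k\phi-\theta_j(\zeta)\rangle$, with $\Delta_k=\frac12$ if $Z_A$ is empty. We claim that for almost every such $A$ there is $a>0$ with
$$\Delta_k\ge k^{-2}\ \text{ for all large }k,\qquad \langle q\phi\rangle\ge aq^{-2}\ \text{ for all }q\ge1.\tag{5}$$

By the Lindelöf property, it suffices to work in a small ball $U$ around a generic $A_0\notin\mathcal N$ with non-real $\mu$. On $U$, the quantities $\mu,\phi,\Pi$ are smooth in $A$. The power $A^n$ and its derivative in $A$ are $O(\lambda^n)$ for a fixed $\lambda<1$. Moving $A_0$ in the direction $\operatorname{Re}(i\mu\Pi)$ rotates $\mu$ to first order. So there is a direction in which the derivative of $\phi$ is bounded below by a positive constant on $U$.

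Apply $(*)$ with $\varepsilon=\frac18\log(1/\lambda)$. Since $A_0\notin\mathcal N$ and $X^m$ decreases to $X_{A_0}$, we may take $m$ large and then $U$ small so that
$$\big|\big(\Pi_A(\pi_A(p)-\pi_A(p'))\big)_j\big|$$
is bounded below for all $A\in U$, all $j$, and all $p,p'\in X^m$ with $p_0\ne p_0'$.

The corresponding angles $\theta_{p,p',j}(A)$ then have uniformly bounded derivatives on $U$. They change by $O(\lambda^n)$ if $p,p'$ are changed within $X^m$ while their digits at times $-n+1,\dots,0$ are kept. Take $n=\lceil2\log k/\log(1/\lambda)\rceil$. Then every such angle function is uniformly within $Ck^{-2}$ of one of $O(e^{2\varepsilon n})=O(k^{1/2})$ of them.

Let $\theta$ be one of these functions and let $k$ be large. The derivative of $k\phi-\theta$ in the chosen direction is comparable to $k$. So the set $\{A\in U:\langle k\phi-\theta\rangle\le(C+1)k^{-2}\}$ meets each line in that direction in $O(k)$ intervals of length $O(k^{-3})$. Hence $\{A\in U:\Delta_k<k^{-2}\}$ lies in a set of measure $O(k^{-3/2})$. The Borel–Cantelli lemma gives the first half of (5). The same argument with $\theta=0$ gives the second half for large $q$. This forces $\phi$ to be irrational, so it holds for all $q$ after decreasing $a$.

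**Step 4: conclusion in the non-real case.** By (4), (5) and $|\sin\pi s|\ge2\langle s\rangle$, property (S1) holds with $\eta_k=a\Delta_k$, for $a$ small and $k_0$ large. Also $\eta_k\ge ak^{-2}$.

Each $\theta_j$ is Lipschitz on $Z_A$, so the set of all angles has upper box dimension zero. In particular it is covered by $O(\delta^{-1/4})$ arcs of length $\delta$. By (5), the times $k$ at which $k\phi$ is within $\delta$ of a given arc modulo $1$ are at least $\delta^{-1/2}/C$ apart. So for $n^{-2}\le\delta\le1$,
$$\#\{k\le n:\Delta_k\le\delta\}\le C\delta^{-1/4}(1+n\delta^{1/2})\le 2Cn\delta^{1/4}.$$
Since $\Delta_k\ge n^{-2}$ for $k_0\le k\le n$, summing over dyadic $\delta$ gives (S2).

For (S3b), one of $q\phi$ and $2q\phi$ has distance from $2\mathbb Z$ in $[aq^{-2},\frac23]$. Start at the first $k\ge k_0$ in the given residue class, and increase $k$ in steps of $q$ or $2q$ accordingly. Within $O(q^2)$ steps, $\theta_j(\zeta)-k\phi$ enters $[\frac16,\frac56]$ modulo $2$. There the sine in (4) is at least $\frac12$. This gives (S3b), for $k_0$ large and $a$ small. ∎

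## 5. Proof of Theorem B

Fix $A$ as in Proposition 2, fix $b\in Q$, and write $X=X_{A,b}$. **All constants in this section depend only on $A$.**

### 5.1 Depth, type and agreement

Let $p,p'\in X$ and $t,t'\in\mathbb Z$.

- The *depth* $D_t(p)\in(0,\infty]$ is defined by $\operatorname{dist}(\xi_t(p),\partial Q)=\rho^{D_t(p)}$.
- The *type* of $(p,t)$ consists of the word $p_{t-k_0+1}\cdots p_t$ and a face $\{x_j=0\}$ or $\{x_j=1\}$ nearest to $\xi_t(p)$, with ties broken by a fixed rule. The number of types is at most a constant $T$.
- The *agreement* of $(p,t)$ and $(p',t')$ is the least $\kappa\ge0$ with $p_{t-\kappa}\ne p'_{t'-\kappa}$, or $\infty$ if there is none.

If the agreement $\kappa$ is finite, there is $\zeta\in Z_A$ with
$$\xi_{t'-\kappa+k}(p')-\xi_{t-\kappa+k}(p)=A^k\zeta\qquad(0\le k\le\kappa).\tag{6}$$
Suppose also that the two pairs have the same type and depths at least $D$. Then $\kappa\ge k_0$, and both points lie in $\overline Q$ within $\rho^D$ of the same face. So (S1) gives
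$$\eta_\kappa\rho^\kappa\le\rho^D.\tag{7}$$

**Lemma 3.** *There is $C_0>0$ with the following properties. Put $E(D)=C_0$ in case (S3a), and $E(D)=C_0\log(D+3)$ otherwise.*

- **(F1)** *If $(p,t-1)$ and $(p',t'-1)$ have agreement at least $n$, and $p_t\ne p'_{t'}$, then $D_t(p)\ge n-C_0$.*
- **(F2)** *If $(p,t)$ and $(p',t')$ have the same type and depths at least $D\in(0,\infty)$, then their agreement is at least $D-E(D)$.*

*Proof.* In (F1), the points $\xi_t(p)+p_t=A\xi_{t-1}(p)+b$ and $\xi_{t'}(p')+p'_{t'}$ differ by $O(\rho^n)$. They lie in the cubes $p_t+\overline Q$ and $p'_{t'}+\overline Q$, whose interiors are disjoint. So $\xi_t(p)$ is within $O(\rho^n)$ of $\partial Q$.

In (F2), if $\kappa<D$, then (7) gives $D-\kappa\le\log\eta_\kappa/\log\rho$. Now use (S3a) or (S2). ∎

### 5.2 Linear complexity: part 2

Let $P(n)$ be the number of words of length $n$ in $X$, with $P(0)=1$. Call such a word *critical* if another one differs from it only in the last letter. Then $P(n)-P(n-1)$ is at most the number of critical words of length $n$.

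For each critical word choose $p\in X$ in which it ends at time $0$. By (F1), $D_0(p)\ge n-1-C_0$. Sort the critical words by the type of $(p,0)$.

Suppose a type contains at least two words, and let $k$ be the length of the longest suffix common to all its words. Two of them have agreement exactly $k$, so $k_0\le k<n$. By (7),
$$n-k\le\ell_k:=\lceil1+C_0+\log\eta_k/\log\rho\rceil.$$
The words of this type are determined by their first $n-k$ letters, so there are at most $\#L_{\ell_k}(A)$ of them. Each $k$ can arise for at most $\ell_k$ values of $n$. Summing over $n\le N$ gives
$$P(N)\le1+TN+T\sum_{k=k_0}^N\ell_k\,\#L_{\ell_k}(A).$$
By Lemma 1, $\ell_k\,\#L_{\ell_k}(A)=O(\rho^{-\ell_k/8})=O(\eta_k^{-1/8})$. Now (S2) gives $P(N)\le C_1N$ for a constant $C_1$. ∎

### 5.3 Periodic orbits

**Lemma 4.** *The number of periodic shift orbits in $X$ is at most a constant $C_2$.*

*Proof.* For periodic $p\in X$ put $D=D(p)=\max_tD_t(p)$. When $D$ is finite, put
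$$B=E(D)+C_0+1,\qquad R=(T+1)B.$$
Call $t$ a *trapping time* if
$$D_{t+i}(p)<D_t(p)+i-B\qquad\text{for all }i\ge1.$$
Fix a large constant $D_*$ such that $D>9R$ whenever $D_*<D<\infty$. We count four classes of orbits.

*Class 1: $D\le D_*$.* Fix an integer $n>D_*+C_0$. By (F1), a sequence of $X$ that shares a word of length $n$ with $p$ follows $p$ from then on. So distinct orbits in this class share no word of length $n$. There are at most $\#L_n(A)$ of them.

*Class 2: $D=\infty$.* By (F2), two pairs of infinite depth and the same type have infinite agreement. So there are at most $T$ such orbits.

*Class 3: $D_*<D<\infty$, with a trapping time.* Suppose two distinct such orbits have trapping times of the same type. Shift both times to $0$, and name the sequences so that $D_0(p')\ge D_0(p)$. The numbers $D$ and $B$ refer to $p$.

By (F2), the agreement at time $0$ is at least $D_0(p)-E(D)$. There is a first $i\ge1$ with $p_i\ne p_i'$. By (F1),
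$$D_i(p)\ge D_0(p)-E(D)+i-1-C_0=D_0(p)+i-B,$$
a contradiction. So there are at most $T$ such orbits.

*Class 4: $D_*<D<\infty$, with no trapping time.* We first show that $p$ has a period at most $R$. Write $D_t=D_t(p)$.

Since no time is trapping, from any $t$ we can find $t=t_0<t_1<\dots<t_T$ with
$$D\ge D_{t_l}\ge D_t+(t_l-t)-lB.$$
Two of these times, $t'<t''$, have the same type. By (F2), their agreement is at least $D_t-R$. Also $t''-t\le D-D_t+R$. Put $q=t''-t'$ and move both times back by $t''-t$. This proves:

> $(**)$ For every $t$ there is $q$ with $1\le q\le D-D_t+R$ such that $(p,t)$ and $(p,t-q)$ have agreement at least $2D_t-D-2R$.

Shift $p$ so that $D_0=D$. Then $(**)$ gives $q\le R$ such that $(p,0)$ and $(p,-q)$ have agreement at least $D-2R$.

Suppose $q$ is not a period of $p$, and let $\tau\ge1$ be least with $p_\tau\ne p_{\tau-q}$. The pairs $(p,\tau-1)$ and $(p,\tau-1-q)$ have agreement at least $D-2R$. So $D_\tau\ge D-3R$ by (F1). Applying $(**)$ at $\tau$ gives $q'\le4R$ such that $(p,\tau)$ and $(p,\tau-q')$ have agreement at least $D-8R$. Since $q<D-8R$ and $q'<D-2R$, these two agreements give
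$$p_\tau=p_{\tau-q'}=p_{\tau-q'-q}=p_{\tau-q},$$
a contradiction. So $p$ has period $q\le R$.

In case (S3a), $R$ is a constant, and this bounds the size of Class 4.

Otherwise (S3b) holds and $q=O(\log D)$. Suppose $p,p'$ lie in distinct orbits of Class 4, both have maximal depth at time $0$, and $(p,0),(p',0)$ have the same type. Assume $D(p')\ge D=D(p)$. Their agreement $\kappa$ is finite, and $\kappa\ge D-E(D)\ge D/2$ by (F2). By (6), for $0\le k\le\kappa$ with $k\equiv\kappa\pmod q$,
$$\xi_{k-\kappa}(p')=\xi_0(p)+A^k\zeta.$$
The point $\xi_0(p)$ is at distance $\rho^D$ from a face $\{x_j=0\}$ or $\{x_j=1\}$. Apply (S3b) to $\zeta$ or $-\zeta$. It gives $k\equiv\kappa\pmod q$ with $0\le k\le Cq^3$ such that $(A^k\zeta)_j$ points outward through that face and has modulus at least $a\rho^k$.

If $D_*$ is large enough, then $k\le D/2\le\kappa$ and $a\rho^k>\rho^D$. So $\xi_{k-\kappa}(p')\notin\overline Q$, a contradiction. Hence Class 4 has at most $T$ orbits. ∎

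### 5.4 Limit sets: part 1

Since $\omega(x)=\xi_0(\Omega(x))$, it suffices to bound the number of subshifts of $X$. We use a variant of the Morse–Hedlund argument.

Let $Y\subsetneq Y'\subset X$ be subshifts, with $Y$ possibly empty. Choose a nonempty word $w$ that occurs in $Y'$ but not in $Y$. For $n\ge|w|$, let $V_n$ be the set of words of length $n$ in $Y'$ that contain $w$. Each word of $V_n$ extends both to the left and to the right to a word of $V_{n+1}$. So $\#V_{n+1}\ge\#V_n$, and there are two cases.

- *The inequality is always strict.* Then $Y'$ has at least $n-|w|$ more words of length $n$ than $Y$, for all $n\ge|w|$.
- *Equality holds for some $n$.* Then each word of $V_n$ has a unique right extension, and each word of $V_{n+1}$ ends in a word of $V_n$. So in a sequence of $Y'$, a window belonging to $V_n$ determines the next window, which again belongs to $V_n$. Such a sequence is eventually periodic, with $w$ in its periodic part. Hence $Y'$ contains a periodic orbit that is not in $Y$.

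In a strictly increasing chain of subshifts of $X$, the first case occurs at most $C_1$ times by §5.2. The second occurs at most $C_2$ times by Lemma 4. So there is a maximal chain $\emptyset=Y_0\subsetneq\dots\subsetneq Y_l=X$ with $l\le C_1+C_2$.

For any subshift $Y\subset X$, maximality forces $(Y\cap Y_i)\cup Y_{i-1}$ to equal $Y_{i-1}$ or $Y_i$. Thus $Y$ is a union of some of the sets $Y_i\setminus Y_{i-1}$. So $X$ has at most $2^{C_1+C_2}$ subshifts. ∎

### 5.5 The volume bound: part 3

We bound $\#W_n$ using the relation between subword counts and Lempel–Ziv parsing from [RRRS]. By §5.2, a word $w\in W_n$ has at most $C_1l$ distinct subwords of each length $l$.

Cut $w$ from left to right into *phrases*. Each phrase is the shortest block with no occurrence in $w$ starting further left; the last phrase may be incomplete. Given the preceding text, a phrase is determined by its length, its last letter, and the starting position of an earlier copy of the rest of it.

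Consider a phrase of length in $[l,2l)$ starting at position $s$, with $l\le s\le n-3l+1$. The $l$ windows of length $3l$ starting at $s-l+1,\dots,s$ all contain it. So each window is the first occurrence of its word. Different such phrases give disjoint sets of starting positions. Hence there are at most $3C_1$ such phrases, and only $O(1)$ more of these lengths near the ends of $w$.

Summing over $l=1,2,4,\dots$ shows that $w$ has $O(\log n)$ phrases. Each has $O(n^2)$ possible descriptions, so
$$\#W_n\le\exp(C\log^2n)\qquad(n\ge2).$$
Take $n\asymp\log(1/\delta)$ in (3). Then $K$ is covered by $\exp(C(\log\log\frac1\delta)^2)$ intervals of length $\delta$. Since $(I-A)^{-1}\mathcal E_A$ is a bounded subset of $\bigcup_j\{c:c_j\in K\}$, part 3 follows. ∎
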